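\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\def\p{\partial}
\def\bp{\bar\partial}
\def\bD{\bar D}
\def\G{\Gamma}
\def\La{\Lambda}
\def\f{\varphi}
\def\e{\varepsilon}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\A{{\cal A}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\su{{\sf u}}
\def\sv{{\sf v}}
\def\wt{\widetilde}
\def\br#1{\langle #1\rangle}

\begin{document}
\title{Algebraic curves of Bloch functions of self-adjoint two-dimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove both forms of the Grinevich--Mironov--Novikov conjecture on algebraic curves in the Bloch--Floquet manifold of a self-adjoint periodic Schr\"odinger operator. We show that operators whose Fermi curves have finite genus on two prescribed levels are dense, but that a Dubrovin--Krichever--Novikov operator with nonzero magnetic field has only one algebro-geometric level.
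\end{abstract}

\section{Introduction}

This paper is concerned with algebraic families of eigenfunctions of the operator
\begin{equation}\label{H}
H=-(\p_x-iA_1)^2-(\p_y-iA_2)^2+V ,
\end{equation}
where $A_1,A_2,V$ are smooth \emph{real} functions of $z=x+iy$, periodic with respect to a lattice $\La\subset\bC$. The magnetic field $B=\p_xA_2-\p_yA_1$ then has zero flux. A Bloch function is a nonzero solution of
\begin{equation}\label{bloch}
H\psi=E\psi,\qquad \psi(z+\lambda)=e^{p\lambda-q\bar\lambda}\,\psi(z),\quad \lambda\in\La .
\end{equation}
Its quasimomentum $(p,q)$ is a point of
$$
X=\bC^2/\{(b,\bar b)\mid b\in\La^*\}\simeq(\bC^*)^2,\qquad
\La^*=\{b\in\bC\mid b\lambda-\bar b\bar\lambda\in2\pi i\bZ\ \hbox{for all}\ \lambda\in\La\}.
$$
The Bloch functions for all complex $E$, taken up to constant factors, form the Bloch--Floquet manifold $W$ of $H$. For fixed $E$ their quasimomenta form an analytic curve $\F_E\subset X$, the Fermi curve (see \cite{kuch}). We say that $\F_E$ has \emph{finite genus} if its normalization is a compact Riemann surface, possibly disconnected, with finitely many points removed.

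Dubrovin, Krichever and Novikov (DKN) found in \cite{dkn} that a two-dimensional operator can be integrable on a single energy level. Their data are a smooth connected curve of genus $g$, two points $P_\pm$ with local parameters $k_\pm^{-1}$, and a nonspecial divisor of degree $g$. The eigenfunction is the Baker--Akhiezer function with poles at this divisor and with the singularities $e^{k_+z}$, $e^{k_-\bar z}$ at $P_\pm$. We call $E$ a \emph{DKN level} if $H-E$ is gauge equivalent to an operator of this construction.

A reducible Fermi curve may have a component with only one marked point. We call $E$ a \emph{one-point level} if there are a compact connected Riemann surface $\G$, a point $P_0\in\G$ with a local parameter $k^{-1}$, and a family of Bloch functions $\psi(z,P)$ of energy $E$, smooth in $z$, such that:

(a) $\psi$ is meromorphic on $\G\setminus P_0$, with poles bounded by a finite divisor $\D$ independent of $z$;

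(b) either $e^{-kz}\psi$ or $e^{-k\bar z}\psi$ is meromorphic at $P_0$, with a pole of order bounded independently of $z$.

\noindent
Levels of these two kinds are called \emph{algebro-geometric}. For example, the ground level of a Pauli operator ($V=B$) is a one-point level for any $B$, see \cite{ac,gmn-pauli}.

For $B=0$, Krichever proved that potentials whose Fermi curve has finite genus on one given level are dense \cite{kr-spec}. At the other extreme, Feldman, Kn\"orrer and Trubowitz proved Novikov's conjecture that the whole of $W$ can be algebraic only if the real potential is separable \cite{fkt}. Grinevich, Mironov and Novikov constructed algebraic curves in $W$ on which the energy varies, but their nontrivial examples are not self-adjoint \cite{gmn}. This led them to a conjecture which strengthens the theorem of \cite{fkt}. Call $H$ nontrivial if its coefficients cannot be reduced to sums of functions of one variable. The conjecture appears in two forms, in the abstract and in Section 2 of \cite{gmn} respectively: {\it for a nontrivial self-adjoint $H$,}

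(C1) {\it $W$ contains no Zariski open part of an algebraic curve, except possibly on one energy level;}

(C2) {\it a Zariski open part of an algebraic curve contained in $W$ is an energy level.}

\noindent
Our first aim is to show that both statements are false. We say that a function \emph{splits} if it equals $f(x')+g(y')$ in some real linear coordinates $x',y'$. In our examples even the gauge invariant $B$ does not split.

\begin{theo}\label{th:two}
For every lattice $\La$ of unit covolume there is a real analytic periodic field $B$ of zero flux, which does not split, such that the Pauli operator $(V=B)$ has two one-point levels, $E=0$ and $E=4\pi$. The curve $\F_0$ contains an embedded line. The curve $\F_{4\pi}$ contains an embedded punctured elliptic curve $(\bC/\La)\setminus0$, whose Bloch functions are given by formula (\ref{psi}) below.
\end{theo}

The closest earlier construction is that of the quasi-cyclic Laplace chains of Novikov and Veselov \cite{nv}. There the potentials of the chain have no zeros. This forces the flux to be nonzero, and the result is a pair of infinitely degenerate levels of Landau type. We take a chain of length two and let one potential vanish at the lattice points. The flux can then be zero, and the requirement that $\psi$ be regular at these points cuts out an algebraic curve. The counterexamples to (C2) are more elementary.

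\begin{theo}\label{th:var}
There is a real analytic operator (\ref{H}), whose field $B$ does not split, with a family of Bloch functions $\psi(z,k)$, $k\in\bC$, of energy $3k^2$, whose quasimomenta embed $\bC$ into $X$. Moreover, the hyperelliptic spectral curve of any smooth real periodic one-dimensional finite-gap potential, with its energy function, occurs in the manifold $W$ of an operator (\ref{H}) whose field does not split.
\end{theo}

If one asks only for finite genus, then two levels are not exceptional at all.

\begin{theo}\label{th:dense}
In the $C^\infty$ topology:

(i) for any real $E_1\ne E_2$, the pairs $(B,V)$ for which both $\F_{E_1}$ and $\F_{E_2}$ have finite genus are dense among all real periodic pairs of zero flux;

(ii) for any real $E\neq0$, the Pauli operators for which both $\F_0$ and $\F_E$ have finite genus are dense among all Pauli operators of zero flux;

(iii) for any non-real $E$, the real potentials $V$, with $B=0$, for which both $\F_E$ and $\F_{\bar E}$ have finite genus are dense among all real periodic potentials.
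\end{theo}

Note that the functions which split form a nowhere dense set, since their Fourier coefficients are supported on two lines. The proof starts from the reduction to a $2\times2$ matrix near each resonance, used in \cite{kr-spec,fkt-book} for potentials, in \cite{oli} for small magnetic potentials, and in \cite{schmidt} for Dirac operators. We then close the distant handles by inverting a map of perturbed Fourier coefficients, as is done in dimension one (see \cite{posch,kk}). The reason why two levels can be treated at once is that a handle closes as soon as \emph{one} of the two off-diagonal entries of the matrix, suitably normalized, vanishes. We use one entry on the first level and the other on the second.

Theorem \ref{th:dense} does not assert that the Bloch functions have finitely many poles. Our second aim is to show that the original DKN operators, for which they do, behave on energy levels as (C1) predicts.

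\begin{theo}\label{th:rigid}
If $B\not\equiv0$ and $E_1$ is a DKN level of $H$, then no other level $E_2\in\bC$ is algebro-geometric.
\end{theo}

Thus in any example like that of Theorem \ref{th:two} both levels have to be one-point levels. The proof rests on the relations that the 2D Toda lattice imposes along the divisor of its tau-function, a technique used for other purposes in \cite{kr-tri,ks}. We leave open whether (C2) holds when $B=0$, and whether an operator with $B\not\equiv0$ can have three levels of finite genus.

\section{Construction of the Bloch functions}

A periodic vector potential is the sum of a constant, the gradient of a periodic function, and $(-\f_y,\f_x)$, where $\f$ is real and periodic and $\Delta\f=B$. The first two terms are removed by a gauge transformation, which only translates the quasimomenta. Except in Section 2.2 we therefore take $A=(-\f_y,\f_x)$. Put $\p=\p_z$, $\bp=\p_{\bar z}$ and
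$$
D=e^{\f}\,\p\, e^{-\f},\qquad \bD=e^{-\f}\,\bp\, e^{\f}.
$$
Then
\begin{equation}\label{fact}
-\tfrac14(H-E)=\bD D-h_0=D\bD-h_1,\qquad h_0=\frac{V-B-E}4,\quad h_1=\frac{V+B-E}4 .
\end{equation}
The functions $h_0,h_1$ are the Laplace invariants of the level $E$.

\subsection{Two energy levels}

Let $\La$ have unit covolume, and let $\sigma,\zeta$ be its Weierstrass functions. By the Legendre relation, $\zeta(z+\lambda)-\zeta(z)=s\lambda+\pi\bar\lambda$ for some constant $s$. Hence
$$
K=|\sigma(z)|^2\exp\bigl(-{\rm Re}\,(sz^2)-\pi|z|^2\bigr)
$$
is periodic. It is real analytic, vanishes exactly on $\La$, and satisfies $\Delta\ln K=-4\pi$ elsewhere.

\begin{lem}
There is a real analytic periodic function $\f$ such that
\begin{equation}\label{mf}
\Delta\f=2\pi\,(1-Ke^{4\f}).
\end{equation}
\end{lem}
{\it Proof.} We use the theorem of Ding, Jost, Li and Wang \cite{djlw}, extended to weights with zeros by Yang and Zhu \cite[Theorem 1]{yz}. On a flat torus the Green function is even and translation invariant, and the theorem reads as follows. {\it Let $K\ge0$, $K\not\equiv0$, be a smooth function on a flat torus of area one, with $\Delta K>-8\pi K$ at the maximum points of $K$. Then the equation $\Delta f=8\pi-8\pi Ke^f$ has a smooth real solution.} For our $K$ we have $\Delta K=K\Delta\ln K=-4\pi K$ at a maximum point. Put $\f=f/4$. It is analytic because (\ref{mf}) is elliptic with analytic coefficients. The lemma is proved.

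\medskip
Take $V=B=\Delta\f$, and put
$$
\rho=\pi Ke^{4\f}=\pi-B/2,\qquad m=2\f_z-sz-\pi\bar z .
$$
Then
\begin{equation}\label{m}
\bp m=-\rho,\qquad \zeta+m=\p\ln(\rho e^{-2\f}).
\end{equation}

\begin{lem}
For every $\alpha\notin\La$ the function
\begin{equation}\label{psi}
\psi(z,\alpha)=e^{-\f}\,\frac{\sigma(z-\alpha)}{\sigma(\alpha)\,\sigma(z)}\,e^{(\zeta(\alpha)-m(0))z}\,
\bigl(\zeta(z-\alpha)+\zeta(\alpha)+m(z)-m(0)\bigr)
\end{equation}
is real analytic on the whole plane. It is a Bloch function of energy $4\pi$ with the quasimomentum
\begin{equation}\label{pq}
p=\zeta(\alpha)-s\alpha-m(0),\qquad q=\pi\alpha .
\end{equation}
\end{lem}
{\it Proof.} On the level $4\pi$ we have $h_1=-\rho$. Let $g$ be holomorphic outside $\La$, and put $\psi=e^{-\f}(g'+(\zeta+m)g)$. By (\ref{m}),
$$
\bD\psi=-e^{-\f}\rho\, g,\qquad D\bD\psi=-e^{\f}\,\p(\rho e^{-2\f}g)=-\rho\,\psi .
$$
So $H\psi=4\pi\psi$ outside $\La$, and $\psi\not\equiv0$ if $g\not\equiv0$. Formula (\ref{psi}) corresponds to the Lam\'e--Hermite function (cf.\ the ansatz of \cite{kr-ell})
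$$
g=\frac{\sigma(z-\alpha)}{\sigma(\alpha)\,\sigma(z)}\,e^{(\zeta(\alpha)-m(0))z}.
$$
This $g$ has the quasimomentum (\ref{pq}), and $\zeta+m$ is periodic. It remains to check that $\psi$ is regular at $z=0$. Expand $m$ in powers of $z$ and $\bar z$. The series $\bp m=-\rho$ is divisible by $z$. Hence $m$ contains no monomials $\bar z^{\,j}$ with $j\ge1$, that is, $m-m(0)$ is divisible by $z$. The holomorphic function $\zeta(z-\alpha)+\zeta(\alpha)$ is divisible by $z$ as well. So the last factor of (\ref{psi}) cancels the zero of $\sigma(z)$. The lemma is proved.

\begin{lem}
The field $B$ does not split.
\end{lem}
{\it Proof.} Suppose that $\rho=f(x')+g(y')$, with $f(0)=g(0)=0$. We have $\rho=c|z|^2+O(|z|^3)$ with $c>0$. Hence the coordinate axes are orthogonal, and we may take the coordinates orthonormal. Then $f'(0)=g'(0)=0$ and $f''(0)=g''(0)=2c$. Equation (\ref{mf}) gives
\begin{equation}\label{rho}
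\rho\,\Delta\rho-|\nabla\rho|^2=4\pi\rho^2-8\rho^3 .
\end{equation}
Its mixed derivative is $f'''g'+f'g'''=(8\pi-48f-48g)f'g'$. Separating the variables, we get $f'''=(a-48f)f'$ with a constant $a$. Therefore
$$
f''=-24f^2+af+2c,\qquad (f')^2=-16f^3+af^2+4cf .
$$
On the line $y'=0$ the left side of (\ref{rho}) equals $f(f''+2c)-(f')^2=-8f^3$. Hence $4\pi f^2\equiv0$, which contradicts $c>0$. The lemma is proved.

\medskip
We can now prove Theorem \ref{th:two}. On the level $0$ we have $h_0=0$, so the functions $e^{\f+k\bar z}$ are Bloch functions. They satisfy (a) and (b) on the Riemann sphere, and their quasimomenta $(0,-k)$ form an embedded line.

The function (\ref{psi}) is $\La$-periodic in $\alpha$ and holomorphic for $\alpha\notin\La$. At $\alpha=0$ the product $e^{-z/\alpha}\psi$ has a pole of order at most two. So $4\pi$ is a one-point level with $\G=\bC/\La$. Finally, $\La^*=\pi\bar\La$, so the coordinate $q$ in (\ref{pq}) recovers $\alpha$ modulo $\La$. Also $p-\bar q\to\infty$ as $\alpha\to0$. Thus (\ref{pq}) is a closed embedding of $\G\setminus0$ into $X$, and the theorem is proved.

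\subsection{Curves with nonconstant energy}

\begin{lem}
Let $\omega\in\bC^2$ and $\ell=\omega_1x+\omega_2y$. Suppose that a positive function $c$ and a real vector potential $A$ satisfy
\begin{equation}\label{cA}
\omega\cdot(\nabla c-icA)=0,\qquad {\rm div}\,(c^2A)=0,
\end{equation}
and let $V=\Delta c/c-|A|^2+w(\ell)$. Then
$$
H\bigl(c\,\chi(\ell)\bigr)=c\,\bigl(-(\omega\cdot\omega)\chi''+w\chi\bigr).
$$
\end{lem}
{\it Proof.} We have
$$
(\nabla-iA)^2(c\chi)=(\omega\cdot\omega)\,c\chi''+2\,\omega\cdot(\nabla c-icA)\,\chi'
+\bigl(\Delta c-|A|^2c-ic^{-1}{\rm div}\,(c^2A)\bigr)\chi ,
$$
and the claim follows from (\ref{cA}).

\medskip
For the first part of Theorem \ref{th:var} take
$$
\omega=(1,2i),\qquad c=\sqrt{3+\cos x+\cos y},\qquad A=\Bigl(\frac{2c_y}{c},\,-\frac{c_x}{2c}\Bigr),\qquad w=0 .
$$
Equations (\ref{cA}) hold and $V$ is real. The function $\psi=c\,e^{k(x+2iy)}$ is a Bloch function of energy $3k^2$. Its multipliers $(e^{2\pi k},e^{4\pi ik})$ define a closed embedding of $\bC$. The magnetic field is $B=-(\frac12\p_x^2+2\p_y^2)\ln c$. Expand $\ln c$ in powers of $\cos x+\cos y$. A harmonic $e^{i(n_1x+n_2y)}\ne1$ occurs only in the powers of the same parity as $n_1+n_2$, and all its contributions have the same sign. So every nonconstant harmonic occurs in $B$, and $B$ does not split.

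For the second part, let $w(x)$ be the given finite-gap potential and $\chi(x,P)$ its Bloch function. Take
$$
\omega=(1,0),\qquad c=c(y),\qquad A=\bigl(0,\,a(x)/c(y)^2\bigr),
$$
where $c>0$ and $a$ are smooth, real, periodic and nonconstant, and $a$ has the same period as $w$. Again (\ref{cA}) holds. So $c(y)\chi(x,P)$ is a Bloch function of $H$ with the same energy as $\chi(x,P)$. The field $B=a'(x)/c(y)^2$ contains harmonics with wave vectors $(n_1,0)$ and $(n_1,\pm n_2)$, where $n_1n_2\neq0$. These do not lie on two lines through the origin, so $B$ does not split. Theorem \ref{th:var} is proved.

\section{Fermi curves of finite genus}

By (\ref{fact}), the substitution $\xi=e^{-\f}\psi$, $\eta=e^{\f}D\psi$ turns the equation $H\psi=E\psi$ into the Dirac system
\begin{equation}\label{dirac}
\p\xi=u\eta,\quad \bp\eta=-v\xi,\qquad u=e^{-2\f},\quad v=\frac{E-V+B}{4u}.
\end{equation}
We first study this system for arbitrary complex periodic $u,v$. Put $e_n=e^{nz-\bar n\bar z}$ and $\br n=1+|n|$ for $n\in\La^*$. For an integer $s\ge1$ let $\A_s$ be the Banach algebra of functions $u=\sum\hat u(n)e_n$ with the norm $\|u\|_s=\sum\br n^s|\hat u(n)|$.

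\subsection{Reduction at the resonances}

In this subsection $\|u\|_s,\|v\|_s<M$. The constants $C,R_0$ and those implied by $O(\cdot)$ depend only on $\La,s,M$.

Let $\Pi$ be the open Dirichlet cell of $\La^*$ centered at $0$, and let $\Omega_r=\{(p,t)\mid p,\bar t\in r\Pi\}$. For $b\in\La^*$ the map $(p,t)\mapsto(p,t-\bar b)\in X$ will be called the chart $b$. For $r>1$ the images of $\Omega_r$ in these charts cover $X$. In the chart $b$ we write
$$
\xi=e^{pz-q\bar z}\sum\xi_ne_n,\qquad \eta=e^{pz-q\bar z}\,e_b\sum\eta_ne_n .
$$
Then (\ref{dirac}) becomes
\begin{equation}\label{four}
(p+n)\,\xi_n=(\su\eta)_n,\qquad (t+\bar n)\,\eta_n=(\sv\xi)_n ,
\end{equation}
where $\su,\sv$ are the operators on $\ell^1(\La^*)$ with the matrices
$$
\su_{nm}=\hat u(n-m-b),\qquad \sv_{nm}=\hat v(n-m+b).
$$
If $u,v$ are smooth, then by ellipticity the $\ell^1$ solutions of (\ref{four}) are exactly the smooth Bloch solutions.

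\begin{lem}\label{l:red}
For $|b|>R_0$ there are holomorphic functions $a_{ij}=O(|b|^{-1})$ of $(p,t)\in\Omega_{3/2}$ and of $(u,v)$, such that (\ref{four}) has a nonzero solution if and only if the matrix
$$
\M_b=\begin{pmatrix}p-a_{11}&-a_{12}\\-a_{21}&t-a_{22}\end{pmatrix}
$$
is degenerate. The numbers $\e_b=\sup_{\Omega_{3/2}}\bigl(|a_{12}-\hat u(-b)|+|a_{21}-\hat v(b)|\bigr)$ satisfy
\begin{equation}\label{gain}
\sum_{|b|>R_0}\br b^{s+1}\e_b\le C .
\end{equation}
\end{lem}
{\it Proof.} Let $G$ and $G'$ be the diagonal operators with the entries $(p+n)^{-1}$ and $(t+\bar n)^{-1}$ for $n\ne0$, and $0$ for $n=0$. The set $2\Pi$ contains no nonzero point of $\La^*$. So on $\Omega_{3/2}$ these entries are bounded by $C/\br n$. From the inequality
\begin{equation}\label{peetre}
\br b\le\br n\br m\br{n-m\pm b}
\end{equation}
it follows that the operators $G\su G'$, $G'\sv G$ and the vectors $G\su\delta$, $G'\sv\delta$ have norms $O(|b|^{-1})$. Here $\delta\in\ell^1$ is the basis vector with index $0$.

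The equations (\ref{four}) with $n\ne0$ read $\xi=\xi_0\delta+G\su\eta$, $\eta=\eta_0\delta+G'\sv\xi$. For large $b$ the Neumann series solves them uniquely in terms of $(\xi_0,\eta_0)$. The two equations with $n=0$ become $\M_b(\xi_0,\eta_0)^T=0$, where
\begin{equation}\label{aij}
\begin{aligned}
a_{12}&=\sum_{k\ge0}\bigl(\su(G'\sv G\su)^k\bigr)_{00},&\qquad
a_{11}&=\sum_{k\ge0}\bigl(\su(G'\sv G\su)^kG'\sv\bigr)_{00},\\
a_{21}&=\sum_{k\ge0}\bigl(\sv(G\su G'\sv)^k\bigr)_{00},&
a_{22}&=\sum_{k\ge0}\bigl(\sv(G\su G'\sv)^kG\su\bigr)_{00}.
\end{aligned}
\end{equation}
By the bounds above, all four sums are $O(|b|^{-1})$.

It remains to prove (\ref{gain}). The term $k=0$ of $a_{12}$ is $\hat u(-b)$. A term with $k\ge1$ is bounded on $\Omega_{3/2}$ by
$$
\e_{b,k}=C^{2k}\sum_{n_1,\ldots,n_{2k}}\frac{|\hat u(j_0)\hat v(j_1)\hat u(j_2)\cdots\hat u(j_{2k})|}{\br{n_1}\cdots\br{n_{2k}}},
\qquad j_i=n_i-n_{i+1}-(-1)^ib,
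$$
where $n_0=n_{2k+1}=0$. We have $\sum j_i=-b$. So the collection $(j_i)$ determines $b$ and $(n_i)$, and there is an index $i_0$ with $\br b\le(2k+1)\br{j_{i_0}}$. Choose $k$ indices $i$ of the parity opposite to that of $i_0$. For each of them (\ref{peetre}) gives $\br b\le\br{j_i}\br{n_i}\br{n_{i+1}}$, and the pairs $\{i,i+1\}$ are disjoint. Hence
$$
\br b^{s+k}\le(2k+1)^s\prod_i\br{j_i}^s\prod_i\br{n_i},
$$
and therefore
$$
\sum_{|b|>R_0}\br b^{s+1}\e_{b,k}\le R_0^{1-k}(2k+1)^sC^{2k}M^{2k+1}.
$$
For large $R_0$ the right side is summable over $k\ge1$. The estimate for $a_{21}$ is the same. The lemma is proved.

\begin{lem}\label{l:IJ}
For $|b|>R_0$ there are holomorphic functions $I_b(u,v)$, $J_b(u,v)$, whose definition does not depend on $s$ or $M$, such that:

(i) $|I_b-\hat u(-b)|+|J_b-\hat v(b)|\le C\e_b$;

(ii) if $I_b=0$ or $J_b=0$, then $\det\M_b$ and its differential vanish at a point $(p_b,t_b)=O(|b|^{-1})$;

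(iii) if $u,v$ are real, then $I_{-b}=\overline{I_b}$ and $J_{-b}=\overline{J_b}$.
\end{lem}
{\it Proof.} Put $l=(1,\nu)$ and $r=(\mu,1)^T$. On a small polydisc about $0\in\bC^4$, with equal radii depending only on $\La$, consider
$$
f_b(p,t,\mu,\nu)=l\M_br=\mu(p-a_{11})+\nu(t-a_{22})-a_{12}-\mu\nu a_{21}.
$$
By the Cauchy estimates it differs from $\mu p+\nu t$ by $O(|b|^{-1})$ in the $C^2$ norm. So, after increasing $R_0$, it has a unique critical point in the polydisc. This point is $O(|b|^{-1})$ and depends holomorphically on $(u,v)$. Define $-I_b$ to be the critical value.

The equations $\p_pf_b=\p_tf_b=0$ give $|\mu|+|\nu|\le C|da_{12}|\le C\e_b$. This implies the bound (i) for $I_b$.

The equations $\p_\mu f_b=\p_\nu f_b=0$ say that $(l\M_b)_1=0$ and $(\M_br)_2=0$. If also $f_b=0$, then $l\M_b=0$ and $\M_br=0$. So $\det\M_b=0$, and the adjugate of $\M_b$ is a multiple of $rl$. Then $d\det\M_b$ is a multiple of $l\,(d\M_b)\,r$, which vanishes because $\p_pf_b=\p_tf_b=0$. This proves (ii).

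For real $u,v$, Hermitian conjugation takes the matrices $\su,\sv$ of the chart $b$ to those of the chart $-b$. It takes $G(p)$ to $G'(\bar p)$ and $G'(t)$ to $G(\bar t)$. By (\ref{aij}), the complex conjugates of $a_{11},a_{12},a_{21},a_{22}$ at $(b,p,t)$ are therefore $a_{22},a_{12},a_{21},a_{11}$ at $(-b,\bar t,\bar p)$. Thus $\overline{f_b(p,t,\mu,\nu)}=f_{-b}(\bar t,\bar p,\bar\nu,\bar\mu)$, which proves (iii).

The function $J_b$ is defined in the same way with $l=(\nu,1)$ and $r=(1,\mu)^T$, and the same arguments apply. The lemma is proved.

\begin{lem}\label{l:genus}
Let $u,v$ be smooth. Suppose that for all large $b$ the function $\det\M_b$ and its differential vanish at a point $(p_b,t_b)$, and that $(p_b,t_b)\to0$. Then the Fermi curve has finite genus, and for large $b$ it has a node at $(p_b,t_b)$.
\end{lem}
{\it Proof.} We have $\det\M_b=pt+O(|b|^{-1})$ on $\Omega_{3/2}$. Put $P=p-p_b$ and $T=t-t_b$. On the convex domain $\Omega_{4/3}$, Taylor's formula with integral remainder gives
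$$
\det\M_b=c_1P^2+c_2PT+c_3T^2=\kappa\,(P+c_3T/\kappa)\,(T+c_1P/\kappa).
$$
Here $c_1$, $c_2-1$, $c_3$ are holomorphic functions of size $O(|b|^{-1})$, and $\kappa$ is the root of $\kappa^2-c_2\kappa+c_1c_3=0$ close to $1$. By Rouch\'e's theorem, the part of the curve in $\Omega_{5/4}$ is the union of two graphs $p=f_b(t)$ and $t=g_b(p)$, where now $f_b,g_b$ denote holomorphic functions tending to $0$ uniformly. The graphs cross transversally at $(p_b,t_b)$.

Suppose that $q=t-\bar b=t'-\bar b'$, where $b\neq b'$ are large and $\bar t,\bar t'\in\frac54\Pi$. Then $|t|$ is bounded below by a positive constant. So the point $(f_{b'}(t'),q)$ of the curve, viewed in the chart $b$, cannot lie on the second graph. Hence $f_{b'}(t')=f_b(t)$. Thus the first graphs glue into a single graph $p=f(q)$ over a domain $|q|>R$, with $f(q)\to0$ as $q\to\infty$. The point $(p,t-\bar b)$ of $X$ is also represented by $(p+b,t)$, and in the same way the second graphs glue into a graph $q=g(p)$ over $|p|>R$.

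These two graphs are injectively immersed punctured discs in $X$. They meet in a discrete set and cover the Fermi curve outside a compact set. So the normalization becomes compact after two points are added. The lemma is proved.

\begin{cor}
For the operator of Theorem \ref{th:two}, the full curves $\F_0$ and $\F_{4\pi}$ have finite genus.
\end{cor}
Indeed, for real $E$ self-adjointness makes $\F_E$ invariant under $(p,q)\mapsto(\bar q,\bar p)$. So both curves contain a graph $q=g(p)$ over large $p$ and a graph $p=f(q)$ over large $q$, with $f,g\to0$. For $E=4\pi$ this follows from (\ref{pq}) with small $\alpha$. In every distant chart the two graphs cross near the origin, and Lemma \ref{l:genus} applies.

\subsection{Closing the handles on two levels}

We now prove Theorem \ref{th:dense}. Let $(u,v)$ be the coefficients of (\ref{dirac}) on the level $E_1$. On the level $E_2$ they are $(u,v+\epsilon/u)$, where $\epsilon=(E_2-E_1)/4$. Conversely, every smooth real pair $(u,v)$ with $u>0$ comes from an operator (\ref{H}), with
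$$
B=-\tfrac12\Delta\ln u,\qquad V=E_1+B-4uv .
$$
Fix such a pair $(u^0,v^0)$ and an integer $s\ge1$. By Lemmas \ref{l:IJ} and \ref{l:genus}, for (i) it suffices to find smooth real pairs, arbitrarily close to $(u^0,v^0)$ in $\A_s^2$, such that
\begin{equation}\label{close}
I_b(u,v+\epsilon/u)=0,\qquad J_b(u,v)=0\qquad\hbox{for all large } b.
\end{equation}

Choose $d>0$ so that $1/u$ is a bounded holomorphic $\A_s$-valued function on the ball of radius $2d$ about $(u^0,v^0)$ in the complex space $\A_s^2$. For large $R$ define on this ball a map $\Phi_R(u,v)=(u^*,v^*)$. The Fourier coefficients of $u^*,v^*$ with $|b|\le R$ are those of $u^0,v^0$. For $|b|>R$ we put
$$
\widehat{u^*}(-b)=\hat u(-b)-I_b(u,v+\epsilon/u),\qquad \widehat{v^*}(b)=\hat v(b)-J_b(u,v).
$$
By (\ref{gain}) and Lemma \ref{l:IJ}(i), the part of $\Phi_R$ with $|b|>R'$ has norm at most $C/R'$ for every $R'\ge R$. Hence $\Phi_R$ is holomorphic, and $\Phi_R\to(u^0,v^0)$ uniformly on the ball as $R\to\infty$. By the Cauchy estimates, for large $R$ it is a contraction of the closed ball of radius $d$ into itself. By Lemma \ref{l:IJ}(iii) it preserves real pairs. Its fixed point $(u,v)$ is therefore real. It satisfies (\ref{close}) and tends to $(u^0,v^0)$ as $R\to\infty$. In particular $u>0$ for large $R$.

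The fixed point is smooth. Indeed, suppose that $u,v,1/u\in\A_j$ for some $j\ge s$. Equations (\ref{close}), Lemma \ref{l:IJ}(i), and (\ref{gain}) with $j$ in place of $s$ show that $u,v\in\A_{j+1}$. Then $\nabla(1/u)=-u^{-2}\nabla u\in\A_j$, so $1/u\in\A_{j+1}$. This proves (i).

For (ii), take $E_1=0$ and $E_2=E$. The Pauli operators are those with $v=0$. If $v=0$, then $a_{11}=a_{21}=a_{22}=0$ and $a_{12}$ is constant, so $J_b(u,0)=0$. Hence if $v^0=0$, the map $\Phi_R$ preserves the subspace $v=0$, and its fixed point lies there.

For (iii), we have $u=1$ and $v=(E-V)/4$. Choose a set $\La^*_+$ containing one element of each pair $\pm b\ne0$. Define a map $V\mapsto V^*$ of real functions near a given $V^0$. The coefficients with $|b|\le R$ are those of $V^0$, and
$$
\widehat{V^*}(b)=\hat V(b)+4J_b\bigl(1,(E-V)/4\bigr),\qquad \widehat{V^*}(-b)=\overline{\widehat{V^*}(b)},\qquad b\in\La^*_+,\ |b|>R .
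$$
The first formula defines a holomorphic map of norm $O(1/R)$ on a complex ball, and the second is a bounded real-linear operation. So we again have a contraction. As before, its fixed point is smooth and tends to $V^0$. It satisfies $J_b=0$ for large $b\in\La^*_+$.

By the local factorization in the proof of Lemma \ref{l:genus}, $\F_E$ has a node at $(p_b,t_b)$ for these $b$. The operator $-\Delta+V-E$ equals its transpose, so $\F_E$ is invariant under $(p,q)\mapsto(-p,-q)$. Hence $\F_E$ is also singular at the point $(-p_b,-t_b)$ of the chart $-b$, and Lemma \ref{l:genus} applies. Finally, $\psi\mapsto\bar\psi$ maps $\F_E$ antiholomorphically onto $\F_{\bar E}$. Theorem \ref{th:dense} is proved.

\section{The Laplace sequence along the tau divisor}

Starting from the invariants (\ref{fact}), define the Laplace sequence by the 2D Toda equation
\begin{equation}\label{toda}
h_{n+1}-2h_n+h_{n-1}=-\p_z\p_w\ln h_n,\qquad w=\bar z .
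\end{equation}
It is continued in each direction until a term vanishes identically.

For a DKN level this sequence is the algebro-geometric solution of the Toda lattice (\cite{kr-toda}; see also \cite[Proposition 1]{nv}). That is, for all $n\in\bZ$,
\begin{equation}\label{tau}
h_n=-\p_z\p_w\ln\tau_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad
\tau_n=C^{n^2}e^{czw}\,\theta(U_+z+U_-w+nU_0+Z).
\end{equation}
Here $\theta$ is the Riemann theta-function of the curve, $C\neq0$, and $U_\pm$ are tangent to the Abel image of the curve at $P_\pm$. The function $\theta$ does not vanish identically on any line in the direction $U_+$ \cite[Proposition 8.6 and \S9]{sw}. We use only the two equations in (\ref{tau}) and the fact that the $\tau_n$ are nonzero entire functions of finite order on $\bC^2$. From now on $z$ and $w$ are independent. An identity between meromorphic functions that holds for $w=\bar z$ holds on all of $\bC^2$.

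\begin{lem}\label{l:Y}
If $B\not\equiv0$, then there is an irreducible curve $Y\subset\bC^2$, other than a line $z={\rm const}$ or $w={\rm const}$, along which $\tau_0$ and $\tau_1$ have different orders.
\end{lem}
{\it Proof.} Otherwise the divisor of $S=\tau_1/\tau_0$ consists of such lines. Choose $(z_0,w_0)$ with $\tau_0\tau_1\ne0$. Then
$$
\frac{S(z,w)\,S(z_0,w_0)}{S(z,w_0)\,S(z_0,w)}
$$
has neither zeros nor poles. It is a quotient of entire functions of finite order, so by Hadamard's theorem it equals $e^Q$ with a polynomial $Q$. Then $B=2(h_1-h_0)=-2Q_{zw}$ is a polynomial. Being periodic with zero mean, it vanishes. The lemma is proved.

\begin{lem}\label{l:neg}
Let $B\not\equiv0$ and $\epsilon\ne0$. Let $\wt h_n$ be the Laplace sequence with $\wt h_0=h_0+\epsilon$ and $\wt h_1=h_1+\epsilon$. Then no $\wt h_n$ vanishes identically, and the sequence $\wt h_n$ is not of the form (\ref{tau}).
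\end{lem}
{\it Proof.} Take $Y$ as in Lemma \ref{l:Y}. Near a generic point it has an equation $t=0$ with $t_zt_w\ne0$. We call a meromorphic function regular if its order along $Y$ is nonnegative. If $f$ has order $r$ along $Y$, then
\begin{equation}\label{log}
-\p_z\p_w\ln f=r\,\frac{t_zt_w}{t^2}+O(t^{-1}),
\end{equation}
and the left side is regular if $r=0$.

Let $m_n\ge0$ be the order of $\tau_n$ along $Y$, so that $m_0\ne m_1$. By (\ref{tau}), $h_n=m_nt_zt_w/t^2+O(t^{-1})$, and the order of $h_n$ is $m_{n+1}-2m_n+m_{n-1}$. Therefore
\begin{equation}\label{mn}
m_{n+1}+m_{n-1}=\Bigl(2-\frac2{m_n}\Bigr)m_n\qquad\hbox{whenever } m_n>0 .
\end{equation}
A sequence with second difference $-2$ cannot stay positive. So there is a first $N\ge1$ with $m_N=0$. We have $m_{N-1}>0$; for $N=1$ this follows from $m_0\neq m_1$. The order of $h_N$ is $m_{N+1}+m_{N-1}>0$, so $h_N|_Y=0$.

We claim that $\delta_n=\wt h_n-h_n$ is defined and regular for $0\le n\le N$. This holds for $\delta_0=\delta_1=\epsilon$. Suppose it holds up to some $n$ with $1\le n<N$. Then $\wt h_n$ has a double pole, so it is nonzero, and (\ref{toda}) gives
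$$
\delta_{n+1}-2\delta_n+\delta_{n-1}=-\p_z\p_w\ln\Bigl(1+\frac{\delta_n}{h_n}\Bigr),\qquad
\frac{\delta_n}{h_n}=\frac{\delta_n\,t^2}{m_nt_zt_w}+O(t^3).
$$
Thus $\delta_{n+1}$ is regular, and on $Y$
\begin{equation}\label{dn}
\delta_{n+1}+\delta_{n-1}=\Bigl(2-\frac2{m_n}\Bigr)\delta_n .
\end{equation}
By (\ref{mn}) and (\ref{dn}), the sequences $m_n$ and $\delta_n|_Y$ solve the same linear difference equation. So their Wronskian $m_{n-1}\delta_n-m_n\delta_{n-1}$ has the same value for $n=1$ and $n=N$. Since $h_N|_Y=0$, this gives
\begin{equation}\label{wr}
m_{N-1}\,\wt h_N|_Y=(m_0-m_1)\,\epsilon\neq0 .
\end{equation}

Hence $\wt h_N$ has order zero along $Y$. By (\ref{toda}) and (\ref{log}), the following terms have the form $\wt h_n=\mu_nt_zt_w/t^2+O(t^{-1})$, where
$$
\mu_N=0,\qquad \mu_{N+1}=-m_{N-1}<0,\qquad \mu_{n+1}-\mu_n=\mu_n-\mu_{n-1}-2\quad\hbox{if } \mu_n\ne0 .
$$
By induction $\mu_n<0$ for all $n>N$. So $\wt h_n\not\equiv0$ for all $n\ge1$. Also $\wt h_{N+1}$ cannot equal $-\p_z\p_w\ln\wt\tau$ with an entire $\wt\tau$, because by (\ref{log}) that would require $\mu_{N+1}\ge0$. The argument is symmetric under $n\mapsto1-n$, so $\wt h_n\not\equiv0$ for $n\le0$ as well. The lemma is proved.

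\begin{lem}\label{l:term}
Suppose that the invariants $h_0,h_1$ of a one-point level extend meromorphically to $\bC^2$. Then some term of its Laplace sequence vanishes identically.
\end{lem}
{\it Proof.} The two cases in (b) are interchanged by $z\leftrightarrow\bar z$, $D\leftrightarrow\bD$, $n\mapsto1-n$. So we may assume that near $P_0$
$$
\psi=e^{kz}k^{r}\bigl(\xi_0(z)+O(k^{-1})\bigr),\qquad \xi_0\not\equiv0 .
$$
Suppose that no $h_n$ vanishes identically. Fix a positive integer $N>r+\deg\D$, and a disc in the real plane on which $\xi_0,h_1,\ldots,h_N$ are smooth and have no zeros. On this disc put
$$
\psi_0=\psi,\qquad \psi_{n+1}=\bD_n\psi_n,\qquad \bD_n=\bD-\bp\ln(h_1\cdots h_n),\qquad 0\le n<N.
$$
By (\ref{fact}) and (\ref{toda}), $[D,\bD_n]=h_{n+1}-h_n$. We claim that $D\psi_n=h_n\psi_{n-1}$. For $n=1$ this is the equation $H\psi=E\psi$. If it holds for $n$, then
$$
D\psi_{n+1}=\bD_n(h_n\psi_{n-1})+(h_{n+1}-h_n)\psi_n=h_{n+1}\psi_n .
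$$
Each $e^{-kz}\psi_n$ is meromorphic at $P_0$, and $D$ raises the leading power of $k$ by exactly one. Hence
$$
\psi_N=e^{kz}k^{r-N}\bigl(h_1\cdots h_N\,\xi_0+O(k^{-1})\bigr).
$$
The poles of $\psi_N$ on $\G\setminus P_0$ are still bounded by $\D$. For fixed $z$, the differential $d\ln\psi_N$ is meromorphic on $\G$. Its residue at $P_0$ is $N-r$, and the sum of its other residues is at least $-\deg\D$. The total is positive, which contradicts the residue theorem. The lemma is proved.

\medskip
Now let $B\not\equiv0$, let $E_1$ be a DKN level, and let $E_2\neq E_1$. By (\ref{fact}), the Laplace sequence of the level $E_2$ is the sequence $\wt h_n$ of Lemma \ref{l:neg} with $\epsilon=(E_1-E_2)/4$. It is not of the form (\ref{tau}), so $E_2$ is not a DKN level. None of its terms vanishes identically, so by Lemma \ref{l:term} $E_2$ is not a one-point level. Theorem \ref{th:rigid} is proved.

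\end{document}
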